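# Linearization of Jacobi Polynomials on Grassmannians of Non-Integer Dimension

Claude

*Autonomous unpublished manuscript*

*Keywords and phrases*: Grassmann manifolds, spherical functions, Heckman–Opdam polynomials, addition formula, linearization coefficients, discrete hypergroups.

*2020 Mathematics Subject Classification*: 33C52, 33C67, 43A62, 43A90.

## 0. Introduction.

On a compact symmetric space, a product of two spherical functions is a convex combination of spherical functions. Often these functions belong to a family in which the dimension is a real parameter, and one may ask whether the convexity persists. In rank one this is well understood. Gasper [G] treated the Jacobi polynomials, and Koornwinder [K] showed that such positivity can be read off from an addition formula.

In higher rank, consider the Grassmannian of $q$-dimensional subspaces of $\mathbb F^{p+q}$, where $\mathbb F=\mathbb R,\mathbb C$ or $\mathbb H$. Its spherical functions $R_\lambda$ are Jacobi polynomials of type $BC_q$, and they make sense for all real $p\ge q$. Write
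$$R_\mu R_\lambda=\sum_\nu c_{\mu\lambda}^\nu R_\nu .$$
Rösler and Voit [RV1, section 3.1] conjectured that these coefficients are non-negative for all real $p\ge q$, or at least for $p\ge 2q-1$. They call $\mu$ *admissible* if $c_{\mu\lambda}^\nu\ge0$ for all $\lambda,\nu$. Their paper covers integer $p$ and the case $q=1$, and it leaves open even the admissibility of $\mu=(1,0,\dots,0)$. The dual question, on product formulas, was answered for $p>2q-1$ in [RR]. Obstructions of Gindikin type were found for Sonine formulas and connection coefficients in [RV2].

The main result of this paper is that the conjecture for all $p\ge q$ is false. Over the quaternions we determine the exact range: all coefficients are non-negative if and only if
$$p\in\{q,q+1,\dots,2q-2\}\cup[2q-1,\infty).$$
Over the reals the conjecture fails for every $q\ge3$ when $p$ is slightly larger than $q$. On the positive side we show, for all three fields, that $c_{\mu\lambda}^\nu\ge 0$ whenever $p+q+1$ is at least the total number of parts of $\lambda$, $\mu$ and $\nu$. For non-integer $p<2q-1$ we do not decide the complex case or the remaining real cases.

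For root systems of type $A$, non-negative linearization is a consequence of a conjecture of Stanley [S, Conjecture 8.3]; see also [GM]. Our method shows that the analogous statement fails for every other irreducible reduced root system, even with equal multiplicities.

The starting point is the way in which Floris [F, section 3.5] obtains his addition formula for $q$-disk polynomials. He proves it on a homogeneous space, where the dimension is an integer, and then frees the dimension by observing that both sides are rational in the parameter. We do this with an addition formula for the Grassmannian and, as in [K], turn it into a sum of squares. The squares are integrated against a functional which is positive only above a certain dimension. Below that dimension some coefficients vanish at the integers and change sign there.

Chapter one recalls the polynomials and computes a limit of the linearization coefficients. Chapter two contains the addition formula and the positivity theorem. In chapter three we find the negative coefficients and collect the results in Theorem 3.4.1.

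We close with some notation. The number of non-zero parts of a partition $\lambda$ is $\ell(\lambda)$, and its conjugate is $\lambda'$. By $J_\lambda(z;k)$ we mean the monic Jack polynomial with Macdonald's parameter $1/k$ [M, VI.10]. It is extended to weakly decreasing integer vectors by $J_{\lambda+(1^q)}=z_1\cdots z_qJ_\lambda$, and then $J_\lambda(z^{-1})=J_{(-\lambda_q,\dots,-\lambda_1)}(z)$. In two variables one has, with $C_j^k$ the Gegenbauer polynomial,
$$J_{(i+j,i)}(rv,r/v;k)=r^{2i+j}\frac{j!}{(k)_j}\,C_j^k\Big(\frac{v+v^{-1}}2\Big).\tag{0.1}$$
We will also need the dual Cauchy identity
$$\prod_{j,l}(1+z_jv_l)=\sum_\kappa J_\kappa(z;k)\,J_{\kappa'}(v;1/k).\tag{0.2}$$

## 1. Jacobi polynomials.

This chapter reduces the search for negative coefficients to a branching problem. The facts quoted in section 1.1 can be found in [HS, Part I].

### 1.1. Definitions and generalities.

Let $\Sigma$ be a crystallographic root system, possibly non-reduced, with Weyl group $W$, weight lattice $\Lambda$ and multiplicities $k_\alpha\ge0$. Put $\rho=\frac12\sum_{\alpha>0}k_\alpha\alpha$. Write $\nu\le\lambda$ if $\lambda-\nu$ is a sum of positive roots, and let $m_\lambda=\sum_{\nu\in W\lambda}e^\nu$. Define
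$$L=\Delta+\sum_{\alpha>0}k_\alpha\frac{1+e^{-\alpha}}{1-e^{-\alpha}}\,\partial_\alpha,\qquad \Delta e^\nu=\langle\nu,\nu\rangle e^\nu,\quad\partial_\alpha e^\nu=\langle\nu,\alpha\rangle e^\nu .$$
For dominant $\lambda$, the Jacobi polynomial $P_\lambda$ is the unique eigenfunction of $L$ of the form $m_\lambda+\sum_{\nu<\lambda}u_{\lambda\nu}m_\nu$. Its eigenvalue is $\langle\lambda,\lambda+2\rho\rangle$, which exceeds the eigenvalue of every dominant $\nu<\lambda$.

The $P_\lambda$ are orthogonal for the weight $\prod_{\alpha>0}|1-e^\alpha|^{2k_\alpha}$ on the torus, and $P_\lambda(0)>0$. Put $R_\lambda=P_\lambda/P_\lambda(0)$ and
$$P_\mu P_\lambda=\sum_{\nu\le\lambda+\mu}a_{\mu\lambda}^\nu P_\nu .$$
The coefficients $a_{\mu\lambda}^\nu$ and $c_{\mu\lambda}^\nu$ have the same sign.

### 1.2. Passing to a Levi subsystem.

Fix a dominant weight $\omega\ne0$ and put $\Sigma'=\Sigma\cap\omega^\perp$. Primes will refer to $\Sigma'$, with the same lattice and multiplicities. The polynomials $P'_\eta$, for $\Sigma'$-dominant $\eta\in\Lambda$, form a basis of the $W'$-invariants. So there is a finite expansion
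$$P_\mu=\sum_\eta b_\mu^\eta P'_\eta .\tag{1.2.1}$$
We give $e^\nu$ the degree $\langle\nu,\omega\rangle$, and we expand
$$\Phi=\prod_{\alpha>0,\ \alpha\notin\Sigma'}(1-e^{-\alpha})^{-k_\alpha}$$
in terms of decreasing degree. The next lemma is a version of the familiar large degree asymptotics.

**Lemma 1.2.1**: *Let $\eta$ be $\Sigma'$-dominant. As $t\to\infty$ through the integers, $e^{-t\omega}P_{t\omega+\eta}\to P'_\eta\Phi$ coefficientwise.*

*Proof*: Put $f_t=e^{-t\omega}P_{t\omega+\eta}$, and let $f_{t,j}$ be its component of degree $\langle\eta,\omega\rangle-j$. This component is $W'$-invariant and has exponents $\le\eta$. It therefore lies in a finite dimensional space independent of $t$. The eigenvalue equation reads
$$2t\,Df_t+\big(L-\langle\eta,\eta+2\rho\rangle\big)f_t=0,$$
where
$$D=\partial_\omega-\langle\eta,\omega\rangle+\sum_{\alpha>0,\ \alpha\notin\Sigma'}k_\alpha\langle\alpha,\omega\rangle\frac{e^{-\alpha}}{1-e^{-\alpha}} .$$
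The term with $D$ does not contribute in top degree. Since $\rho-\rho'$ is orthogonal to $\Sigma'$, the top degree part of the equation is $L'f_{t,0}=\langle\eta,\eta+2\rho'\rangle f_{t,0}$. Hence $f_{t,0}=P'_\eta$.

Now let $j>0$ and divide the equation by $2t$. It expresses $(-j+O(1/t))f_{t,j}$ linearly in the $f_{t,i}$ with $i<j$, with coefficients that converge as $t\to\infty$. By induction every $f_{t,j}$ converges. The limit $f$ satisfies $Df=0$ and has top component $P'_\eta$. These two conditions determine $f$, and $P'_\eta\Phi$ satisfies both. $\square$

**Proposition 1.2.2**: *One has $\lim_{t\to\infty}a_{\mu,t\omega}^{t\omega+\eta}=b_\mu^\eta$. In particular, if some $b_\mu^\eta$ is negative, then $\mu$ is not admissible.*

*Proof*: Write
$$P_\mu\,e^{-t\omega}P_{t\omega}=\sum_\eta a_\eta(t)\,e^{-t\omega}P_{t\omega+\eta}.$$
Only $\Sigma'$-dominant $\eta\le\mu$ occur. There are finitely many of these in each degree, and for each of them $t\omega+\eta$ is dominant when $t$ is large.

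Compare homogeneous components, starting from the top. In a given degree, the $\eta$ of that degree contribute $\sum a_\eta(t)P'_\eta$. The left side and the contributions of the $\eta$ of higher degree converge, by Lemma 1.2.1 and induction. As the $P'_\eta$ are linearly independent, each $a_\eta(t)$ has a limit $a_\eta$. These limits satisfy $P_\mu\Phi=\sum a_\eta P'_\eta\Phi$, so $a_\eta=b_\mu^\eta$. $\square$

### 1.3. The Grassmannian family.

Let $d=\dim_{\mathbb R}\mathbb F$, and put
$$k=d/2,\qquad A=p-q\ge0,\qquad n=p+q .$$
Take $\Sigma=BC_q$, with multiplicities $kA$, $k-\frac12$ and $k$ on the roots $\varepsilon_i$, $2\varepsilon_i$ and $\varepsilon_i\pm\varepsilon_j$ respectively. The dominant weights are the partitions with at most $q$ parts. (In [RV1] all roots and weights are doubled.)

Put $z_j=e^{\varepsilon_j}$ and $x_j=\frac12(z_j+z_j^{-1})$. The $R_\lambda$ are symmetric polynomials in $x$, orthogonal for the probability measure
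$$dm_p=\text{const.}\prod_j(1-x_j)^{k(A+1)-1}(1+x_j)^{k-1}\prod_{i<j}|x_i-x_j|^{2k}\,dx$$
on $[-1,1]^q$. The operator $-L$ becomes
$$\mathcal D=\sum_j\Big((1-x_j^2)\partial_j^2-k\big(A+(A+2)x_j\big)\partial_j\Big)+2k\sum_{i\ne j}\frac{1-x_i^2}{x_i-x_j}\,\partial_i .\tag{1.3.1}$$
By orthogonality, $c_{\mu\lambda}^\nu$ has the sign of
$$I_{\lambda\mu\nu}(p)=\int R_\lambda R_\mu R_\nu\,dm_p .$$
For $\omega=(1^q)$ the subsystem $\Sigma'$ is of type $A_{q-1}$, and $P'_\eta=J_\eta(z;k)$.

Suppose $p$ is an integer. Let $\theta_j$ be the principal angles between two $q$-dimensional subspaces $U,U'$ of $\mathbb F^n$. Write $R_\lambda(U,U')$ for the value of $R_\lambda$ at $x_j=\cos2\theta_j$. These are the spherical functions of the Grassmannian, and $m_p$ is the distribution of $x$ for a random $U'$; see [RR] and [RV1, section 2]. Thus the functions $R_\lambda(U,\cdot)$ span an irreducible module $H_\lambda$, in which the vectors fixed by the stabilizer of $U$ are the multiples of $R_\lambda(U,\cdot)$. For integer $p$ all $c_{\mu\lambda}^\nu$ are non-negative [RV1, section 3.1].

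**Lemma 1.3.1**: *The coefficients of $R_\lambda$ and the numbers $I_{\lambda\mu\nu}(p)$ are rational functions of $p$, continuous for $p\ge q$. With $y_j=\frac12(1+x_j)$ one has*
$$\lim_{p\to\infty}R_\lambda=J_\lambda(y;k)/J_\lambda(1^q;k).$$

*Proof*: The coefficients of $P_\lambda$ solve a triangular linear system. Its entries are polynomial in $p$, and its diagonal does not vanish for $p\ge q$. Moreover $I_{\lambda\mu\nu}$ is the coefficient of $P_0$ in $R_\lambda R_\mu R_\nu$. This proves the first assertion.

The limit is known [RKV], and can be seen as follows. In the variables $y$ one has $\mathcal D=\mathcal D_--\mathcal D_0-kA\sum y_j\partial_{y_j}$. Here $\mathcal D_-$ lowers the degree by one, $\mathcal D_0$ is the Jack operator, and neither depends on $p$. So the top homogeneous part of $P_\lambda$ is a fixed multiple of $J_\lambda(y;k)$, and the lower parts are $O(1/A)$. $\square$

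## 2. Frames in non-integer dimension.

In this chapter we continue integration over orthonormal frames in $\mathbb F^n$ to real $n$. We then write $I_{\lambda\mu\nu}$ as the integral of a square.

### 2.1. Integration of Gram polynomials.

Consider several orthonormal frames in $\mathbb F^n$, of sizes $r_1,r_2,\dots$, consisting of $M$ vectors in total. A *Gram polynomial* is a polynomial in the real coordinates of the inner products of these vectors, whose coefficients are real rational functions of $n$.

Let $w$ be the last vector, preceded in its own frame by $w_1,\dots,w_i$. Given the other vectors, let $w$ be uniformly distributed on the unit sphere of $\{w_1,\dots,w_i\}^\perp$. This space has real dimension $N=d(n-i)$. Write $(a,b)=\operatorname{Re}\langle a,b\rangle$, and let $\Pi$ be the orthogonal projection onto this space. The odd moments of $w$ vanish, and the even ones are
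$$\mathbf E\prod_{l=1}^{2m}(a_l,w)=\frac{1}{N(N+2)\cdots(N+2m-2)}\sum_{\text{pairings}}\ \prod_{\{l,l'\}}(a_l,\Pi a_{l'}).\tag{2.1.1}$$
Each real coordinate of an inner product $\langle v,w\rangle$ has the form $(a,w)$, where $a$ is $v$ times a standard unit of $\mathbb F$. For such $a_l$, the right side of (2.1.1) is a Gram polynomial in the remaining vectors.

By iteration, averaging over some of the frames, or over the last vectors of a frame, takes Gram polynomials to Gram polynomials. Averaging over all vectors sends a Gram polynomial $f$ to a rational function of $n$, which we denote by $\mathbf E_nf$.

**Lemma 2.1.1**: *Let $n>M-1$ be real, and not a pole of a coefficient of $f$. Then $\mathbf E_n(f^2)\ge0$.*

*Proof*: We construct random frames in $\mathbb F^M$ for which (2.1.1) holds with this value of $n$. Let $e_1,\dots,e_M$ be the standard basis. Suppose that $v_1,\dots,v_{j-1}$ have been chosen in the span of $e_1,\dots,e_{j-1}$, and that $i$ of them belong to the frame of $v_j$. Let $V$ be the orthogonal complement of these $i$ vectors in that span. Choose $\xi$ in the unit ball of $V$ with density proportional to
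$$(1-|\xi|^2)^{d(n-j+1)/2-1}.$$
This is integrable because $n>j-1$. If $V=0$, take $\xi=0$. Put $v_j=\xi+e_j\sqrt{1-|\xi|^2}$.

The law of $\xi$ is rotation invariant. The variable $|\xi|^2$ has the beta distribution with parameters $\frac12\dim_{\mathbb R}V$ and $\frac12(N-\dim_{\mathbb R}V)$, where $N=d(n-i)$. So the moments of $\xi$ are given by (2.1.1). Since $\langle v_l,v_j\rangle=\langle v_l,\xi\rangle$ for $l<j$, it follows that $\mathbf E_n$ is the expectation for these random frames. $\square$

### 2.2. An addition formula.

We denote a frame and its span by the same letter. The numbers $\cos^2\theta_j$ are the eigenvalues of $(U^*U')(U^*U')^*$. Hence, by Lemma 1.3.1, $R_\lambda(U,U')$ is a Gram polynomial.

Let $r=\ell(\lambda)$. For an $r$-frame $X$ and a $q$-frame $U$, define
$$\psi_\lambda(X,U)=\int R_\lambda(U',U)\,dU',$$
where we average over all completions $U'$ of $X$ to a $q$-frame. By section 2.1 this is a Gram polynomial. Put $\gamma_\lambda(n)=\mathbf E_n(\psi_\lambda^2)$. The functions $\psi_\lambda$ are the intertwining functions of James and Constantine [JC]. We need only the following property.

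**Proposition 2.2.1**: *For all large integers $n$ one has the addition formula*
$$\gamma_\lambda(n)\,R_\lambda(U,U')=\int\psi_\lambda(X,U)\,\psi_\lambda(X,U')\,dX .\tag{2.2.1}$$
*Moreover $\gamma_\lambda(n)>0$ for all but finitely many real $n\ge2q$.*

*Proof*: By definition $\psi_\lambda(X,\cdot)\in H_\lambda$. So the right side of (2.2.1), as a function of $U'$, lies in $H_\lambda$. It is fixed by the stabilizer of $U$, and hence is a multiple of $R_\lambda(U,\cdot)$. Putting $U'=U$ shows that the factor is $\gamma_\lambda(n)$.

Since $2q>r+q-1$, Lemma 2.1.1 gives $\gamma_\lambda(n)\ge0$ for $n\ge2q$, apart from finitely many poles. It remains to show that this rational function is not identically zero.

Take $X\subset U$, and let $U'$ be a random completion of $X$. Then $r$ of the numbers $\cos^2\theta_j$ equal $1$. The sum of the others has expectation $(q-r)^2/(n-r)$. By Lemma 1.3.1,
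$$\lim_{n\to\infty}\psi_\lambda(X,U)=J_\lambda(1^r,0^{q-r};k)/J_\lambda(1^q;k)>0 .$$
So for large integers $n$ the continuous function $\psi_\lambda$ is not zero, and $\gamma_\lambda(n)>0$. $\square$

### 2.3. Non-negative coefficients.

**Theorem 2.3.1**: *Let $\mathbb F=\mathbb R,\mathbb C$ or $\mathbb H$, and let $p\ge q$ be real. Then $c_{\mu\lambda}^\nu\ge0$ whenever*
$$p+q\ge\ell(\lambda)+\ell(\mu)+\ell(\nu)-1 .$$

*Proof*: Let $X,Y,Z$ be frames of sizes $\ell(\lambda),\ell(\mu),\ell(\nu)$. Consider the Gram polynomial
$$T(X,Y,Z)=\int\psi_\lambda(X,U)\,\psi_\mu(Y,U)\,\psi_\nu(Z,U)\,dU .$$
Let $n$ be a large integer. Write $T^2$ as a double integral over $U$ and $U'$, and integrate over $X,Y,Z$ by means of (2.2.1). This gives
$$\mathbf E_n(T^2)=\gamma_\lambda(n)\,\gamma_\mu(n)\,\gamma_\nu(n)\,I_{\lambda\mu\nu}(n-q).\tag{2.3.1}$$
Both sides are rational in $n$, so (2.3.1) is an identity of rational functions.

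Now let $n\ge2q$ be real with $n>\ell(\lambda)+\ell(\mu)+\ell(\nu)-1$. Outside a finite set of such $n$, Lemma 2.1.1 and Proposition 2.2.1 show that $I_{\lambda\mu\nu}(n-q)\ge0$. The exceptional points and the end point follow by continuity. $\square$

**Corollary 2.3.2**: *A partition $\mu$ is admissible if $p\ge q+\ell(\mu)-1$. In particular, partitions with one part are admissible for all $p\ge q$.*

## 3. Negative coefficients.

We now compute some of the numbers $b_\mu^\eta$ of (1.2.1). In the first two sections $\Sigma=BC_q$ and $\omega=(1^q)$.

### 3.1. The quaternionic case.

Let $\pi_j(s)$ be the orthogonal polynomials for the weight $(1+s)^A$ on $[-1,1]$, with positive leading coefficients. The following formula is a special case of Mimachi's duality [Mi]. We include a direct proof.

**Lemma 3.1.1**: *For $0\le m\le q$, the polynomial $P_{(1^m)}$ is a positive multiple of*
$$F_m(x)=\int_{-1}^1\prod_{j=1}^q(x_j+s)\ \pi_{q-m}(s)\,(1+s)^A\,ds .$$

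*Proof*: Put $G=\prod_j(x_j+s)$. One has the identity
$$(1-x_i^2)(x_j+s)-(1-x_j^2)(x_i+s)=-(x_i-x_j)\big((x_i+s)(x_j+s)+1-s^2\big).$$
Together with (1.3.1) it gives
$$\mathcal DG=-k\Big(q(q+A+1)+(1-s^2)\partial_s^2+\big(A-(A+2)s\big)\partial_s\Big)G .$$
The operator $(1-s^2)\partial_s^2+(A-(A+2)s)\partial_s$ is symmetric for the weight $(1+s)^A$, and the $\pi_j$ are its eigenfunctions. Hence $F_m$ is an eigenfunction of $\mathcal D$.

By orthogonality, $F_m$ is a combination of the elementary symmetric polynomials in $x$ of degree at most $m$. The one of degree $m$ has a positive coefficient. These properties characterize the positive multiples of $P_{(1^m)}$. $\square$

**Proposition 3.1.2**: *Let $\mathbb F=\mathbb H$, $0\le i\le m\le q$ and $\eta=(1^{q-m+i})-(1^q)$. Then $b_{(1^m)}^\eta$ is a positive multiple of*
$$A(A-1)\cdots(A-i+1).$$

*Proof*: Put $s=\frac12(v+v^{-1})$. Then $2(x_j+s)=z_j^{-1}(1+z_jv)(1+z_j/v)$, so (0.2) yields
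$$\prod_j(x_j+s)=2^{-q}\sum_\kappa J_{\kappa-(1^q)}(z;k)\,J_{\kappa'}(v,v^{-1};1/k).$$
Let $h=q-m$ and take $\kappa=(1^{h+i})$. Since $k=2$, formula (0.1) shows that $J_{\kappa'}(v,v^{-1};1/k)$ is a positive multiple of the Legendre polynomial $C_{h+i}^{1/2}(s)$.

Write $\sim$ for equality up to a positive factor. We apply Lemma 3.1.1, then Rodrigues' formula for $\pi_h$, and then Rodrigues' formula for $C_i^{h+1/2}$. Integrating by parts each time, we obtain
$$
\begin{aligned}
b_{(1^m)}^\eta&\sim\int_{-1}^1C_{h+i}^{1/2}(s)\,\pi_h(s)\,(1+s)^A\,ds\\
&\sim\int_{-1}^1C_i^{h+1/2}(s)\,(1-s^2)^h(1+s)^A\,ds\\
&\sim\int_{-1}^1(1-s^2)^{h+i}\,\frac{d^i}{ds^i}(1+s)^A\,ds\\
&=A(A-1)\cdots(A-i+1)\int_{-1}^1(1-s)^{h+i}(1+s)^{h+A}\,ds .
\end{aligned}
$$
All boundary terms vanish because $A\ge 0$. $\square$

**Corollary 3.1.3**: *Let $\mathbb F=\mathbb H$. If $p$ is not an integer and $q<p<q+m-1$, then $(1^m)$ is not admissible.*

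*Proof*: Take $i=\lceil A\rceil+1$, which is at most $m$. Exactly one factor of $A(A-1)\cdots(A-i+1)$ is negative, and none is zero. Now apply Proposition 1.2.2. $\square$

**Remark**: The simplest instance is $q=2$ with $2<p<3$. There the coefficient of $R_{(t,t)}$ in $R_{(1,1)}R_{(t,t)}$ is negative for all large $t$.

### 3.2. The real case.

Let $\mathbb F=\mathbb R$, so that $k=\frac12$. Put $\sigma=\frac12(p-q)$ and $w_j=z_j^{-1}$. The series of section 1.2 is now
$$\Phi=\prod_j(1-w_j)^{-\sigma}\prod_{i<j}(1-w_iw_j)^{-1/2}=\sum_\kappa B_\kappa\,J_\kappa(w;\tfrac12).\tag{3.2.1}$$
Each $B_\kappa$ is a polynomial in $\sigma$. By the stability of Jack polynomials it does not depend on $q$, provided that $q\ge\ell(\kappa)$.

**Lemma 3.2.1**: *One has $B_{321}=-\frac3{400}\sigma+O(\sigma^2)$.*

*Proof*: Take $q=3$, and write $\Phi_2$ for $\Phi$ at $w_3=0$. The coefficient of $w_3$ in $\Phi$ is
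$$\big(\sigma+\tfrac12(w_1+w_2)\big)\Phi_2 .$$
We extract the coefficient of $w_3J_{32}(w_1,w_2)$ from both sides of (3.2.1).

On the left we use the Legendre recurrence. In two variables it gives
$$(w_1+w_2)J_{22}=J_{32},\qquad(w_1+w_2)J_{31}=J_{41}+\tfrac{16}{15}J_{32}.$$
On the right we use the branching rule [M, VI.7 and VI.10]. If $\nu$ is $\lambda$ with one square added, the coefficient of $w_3J_\lambda(w_1,w_2)$ in $J_\nu$ is $\prod\beta_\lambda(\square)/\beta_\nu(\square)$. The product runs over the squares of $\lambda$ in the row of the added square, and
$$\beta=\frac{\text{arm}+k(\text{leg}+1)}{\text{arm}+1+k\,\text{leg}} .$$
For $\lambda=(3,2)$ and $\nu=(4,2),(3,3),(3,2,1)$ the values are $\frac35,\frac35,1$. Therefore
$$B_{321}=\sigma B_{32}+\tfrac12B_{22}+\tfrac8{15}B_{31}-\tfrac35(B_{42}+B_{33}).\tag{3.2.2}$$

To find the coefficients with two parts, expand $((1-w_1)(1-w_2))^{-\sigma}$ by the Gegenbauer generating function. Then use the connection formula
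$$C_l^\sigma=\sum_i\frac{(\sigma-k)_i(\sigma)_{l-i}}{i!\,(k+1)_{l-i}}\,\frac{l-2i+k}{k}\,C_{l-2i}^k .$$
With (0.1) this gives
$$\sum_{i\ge0}B_{(i+j,i)}\tau^i=\frac{(\sigma)_j}{j!}\,(1-\tau)^{-1/2}\,{}_2F_1\big(\sigma-\tfrac12,\sigma+j;\,j+\tfrac32;\,\tau\big).$$
Modulo $\sigma^2$, the right side for $j=0$ and $j=2$ is $(1-\tau)^{-1/2}$ times
$$1-\sigma\Big(\frac\tau3+\frac{\tau^2}{30}+\frac{\tau^3}{105}+\dots\Big)\qquad\text{and}\qquad\frac\sigma2\Big(1-\frac{2\tau}7-\frac{\tau^2}{21}-\dots\Big)$$
respectively. So $B_{32}=O(\sigma)$ and, modulo $\sigma^2$,
$$B_{22}=\frac38-\frac\sigma5,\qquad B_{33}=\frac5{16}-\frac{127\sigma}{840},\qquad B_{31}=\frac{3\sigma}{28},\qquad B_{42}=\frac{31\sigma}{336}.$$
In (3.2.2) the constant terms cancel. The coefficient of $\sigma$ is $-\frac1{10}+\frac2{35}+\frac{99}{2800}=-\frac3{400}$. $\square$

**Proposition 3.2.2**: *There is an $\epsilon>0$ with the following property. If $\mathbb F=\mathbb R$, $q\ge3$ and $q<p<q+\epsilon$, then $(t^q)$ is not admissible for all large $t$.*

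*Proof*: By Lemma 3.2.1 we can choose $\epsilon$ such that $B_{321}<0$ for $0<2\sigma<\epsilon$. By Lemma 1.2.1, $(z_1\cdots z_q)^{-t}P_{(t^q)}$ converges to $\Phi$. So for large $t$ the Jack polynomial $(z_1\cdots z_q)^tJ_{321}(z^{-1};\frac12)$ has a negative coefficient in $P_{(t^q)}$. Now apply Proposition 1.2.2. $\square$

### 3.3. Reduced root systems.

In this section $\Sigma$ is irreducible and reduced, and all multiplicities equal $k>0$. Let $h$ be the Coxeter number, $r$ the number of short simple roots and $\vartheta$ the highest short root. If there is only one root length, all roots count as short. We will use the standard facts that $|W\vartheta|=hr$ and that $\vartheta^\vee$ has height $h-1$.

**Lemma 3.3.1**: *One has $P_\vartheta=m_\vartheta+C(\Sigma)$, where*
$$C(\Sigma)=\frac{hrk}{1+k(h-1)}=r+\frac{r(k-1)}{1+k(h-1)} .$$

*Proof*: The only dominant weight below $\vartheta$ is $0$. For a short root $\nu$ and a root $\alpha\ne\pm\nu$ one has $|\langle\nu,\alpha^\vee\rangle|\le1$. So a constant term in $Lm_\vartheta$ arises only from the expressions
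$$k\,\frac{1+e^{-\alpha}}{1-e^{-\alpha}}\,\partial_\alpha(e^\alpha+e^{-\alpha})=k|\vartheta|^2(e^\alpha+2+e^{-\alpha}),$$
with $\alpha$ a short positive root. Their constant terms add up to $k|\vartheta|^2hr$. Divide this by the eigenvalue, which is $|\vartheta|^2(1+k(h-1))$. $\square$

**Theorem 3.3.2**: *Suppose that $\Sigma$ has two root lengths and $k>1$, or that $\Sigma$ is of type $D$ (rank at least $4$) or $E$ and $k>3$. Then some linearization coefficient $c_{\vartheta\lambda}^\lambda$ is negative.*

*Proof*: We will choose $\omega$ such that $\Sigma'$ consists of short roots. Let $\Sigma_i$ be the irreducible components of $\Sigma'$, and split $m_\vartheta$ into $W'$-orbit sums. A short root outside $\Sigma'$ is minuscule for $\Sigma'$, so its orbit sum is a polynomial $P'_\eta$ with $\eta\ne0$. The remaining orbits are the $\Sigma_i$. By Lemma 3.3.1,
$$b_\vartheta^0=C(\Sigma)-\sum_iC(\Sigma_i).$$
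In view of Proposition 1.2.2, it suffices to make this negative.

If there are two root lengths, let $\Sigma'$ be generated by the short simple roots. It is of type $A_r$, and its Coxeter number $r+1$ is smaller than $h$. Hence $C(\Sigma)<C(\Sigma')$ for $k>1$.

In types $D$ and $E$, delete the branch node of the Dynkin diagram. This leaves three components $A_{n_i}$ with $n_1+n_2+n_3=r-1$, and so
$$b_\vartheta^0=1+(k-1)\Big(\frac r{1+k(h-1)}-\sum_{i=1}^3\frac{n_i}{1+kn_i}\Big).$$
Each term of the sum is at least $1/(1+k)$. In all these types $4(h-1)-5r\ge r-4\ge0$. For $k\ge1$ it follows that $r/(1+k(h-1))\le4/(1+5k)$. Thus
$$b_\vartheta^0\le\frac{6k(3-k)}{(1+k)(1+5k)},$$
which is negative for $k>3$. $\square$

### 3.4. The conjecture of Rösler and Voit.

We return to the Grassmannians. The integer case of section 1.3, Corollaries 2.3.2 and 3.1.3, and Proposition 3.2.2 together give our main result.

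**Theorem 3.4.1**: *Let $q\ge2$, and let $p\ge q$ be real.*

*(i) For $\mathbb F=\mathbb R,\mathbb C,\mathbb H$, all linearization coefficients are non-negative if $p$ is an integer or $p\ge2q-1$.*

*(ii) For $\mathbb F=\mathbb H$ this condition is also necessary. More precisely, for $1\le m\le q$ the partition $(1^m)$ is admissible if and only if $p$ is an integer or $p\ge q+m-1$.*

*(iii) There is an $\epsilon>0$ such that, for $\mathbb F=\mathbb R$, $q\ge3$ and $q<p<q+\epsilon$, some linearization coefficient is negative.*

*In particular, the conjecture that the coefficients are non-negative for all $p\in[q,\infty)$ is false.*

**Remark**: In the terms of [RV1, section 3.1], the quaternionic polynomials define a discrete hypergroup exactly for
$$p\in\{q,\dots,2q-2\}\cup[2q-1,\infty).$$
This is the part $p\ge q$ of the Gindikin set of admissible degrees of freedom for Wishart matrices of size $2q$; see [FK, Chapter VII].

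## References

[FK] J. Faraut, A. Korányi, *Analysis on Symmetric Cones*, Oxford University Press, 1994.

[F] P.G.A. Floris, Addition formula for $q$-disk polynomials, Compositio Math. 108 (1997), 123–149.

[G] G. Gasper, Linearization of the product of Jacobi polynomials I, II, Canad. J. Math. 22 (1970), 171–175, 582–593.

[GM] V. Gorin, A.W. Marcus, Crystallization of random matrix orbits, arXiv:1706.07393.

[HS] G. Heckman, H. Schlichtkrull, *Harmonic Analysis and Special Functions on Symmetric Spaces*, Academic Press, 1994.

[JC] A.T. James, A.G. Constantine, Generalized Jacobi polynomials as spherical functions of the Grassmann manifold, Proc. London Math. Soc. (3) 29 (1974), 174–192.

[K] T.H. Koornwinder, Positivity proofs for linearization and connection coefficients of orthogonal polynomials satisfying an addition formula, J. London Math. Soc. (2) 18 (1978), 101–114.

[M] I.G. Macdonald, *Symmetric Functions and Hall Polynomials*, second edition, Oxford University Press, 1995.

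[Mi] K. Mimachi, A duality of Macdonald–Koornwinder polynomials and its application to integral representations, Duke Math. J. 107 (2001), 265–281.

[RR] H. Remling, M. Rösler, Convolution algebras for Heckman–Opdam polynomials derived from compact Grassmannians, arXiv:0911.5123.

[RKV] M. Rösler, T.H. Koornwinder, M. Voit, Limit transition between hypergeometric functions of type BC and type A, arXiv:1207.0487.

[RV1] M. Rösler, M. Voit, A central limit theorem for random walks on the dual of a compact Grassmannian, SIGMA 11 (2015), 013; arXiv:1409.4213.

[RV2] M. Rösler, M. Voit, Sonine formulas and intertwining operators in Dunkl theory, arXiv:1902.02821.

[S] R.P. Stanley, Some combinatorial properties of Jack symmetric functions, Adv. Math. 77 (1989), 76–115.
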